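# Doubling the gain over Levenshtein's bound for binary deletion codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiah, Wei and Zeng recently improved Levenshtein's lower bound on the rate of binary codes that correct a fraction δ of adversarial deletions. We improve their bound at every δ where it is positive. The rate rises from 0.1949 to 0.2150 at δ = 0.1, and from 0.0155 to 0.0435 at δ = 0.15. As δ → 0, our gain over Levenshtein's bound is asymptotic to 4δ²/ln 2, twice theirs. We also prove that the constant 4 is optimal for the Gilbert–Varshamov argument with Markov sources of any fixed order.

## 1. Introduction

We write log for the base-two logarithm and $h$ for binary entropy. Two words in $\{0,1\}^n$ are *confusable* if they have a common subsequence of length $n-\lfloor\delta n\rfloor$. Let $M_n(\delta)$ be the largest size of a set with no two distinct confusable words, and put
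$$R(\delta)=\liminf_{n\to\infty}\tfrac1n\log M_n(\delta),\qquad 0<\delta<\tfrac12 .$$

### Previous results

Levenshtein [1] proved $R(\delta)\ge R_{\rm Lev}(\delta):=1+\delta-2h(\delta)$. To state the improvement of Kiah, Wei and Zeng [2], let
$$\mathcal D=\{(x,y):x,y>0,\ x(1+y)\le1\},\qquad G=\frac{xy^2}{1-x},$$
$$F_\delta(x,y,\lambda)=2\log(1+y)-(1-\delta)\log\lambda+2\delta\log x .$$
Their main theorem [2, Theorem 1] is
$$R(\delta)\ge R_{\rm KWZ}(\delta):=\sup_{\mathcal D}F_\delta(x,y,\lambda_0),\qquad \lambda_0=1+y^2+4G .$$
This exceeds $R_{\rm Lev}$ and is positive up to about $\delta=0.157$. To my knowledge it is the best rate curve previously proved in that range.

Positive rates are also known for larger δ. Kash, Mitzenmacher, Thaler and Ullman [3] proved $R(\delta)>0$ for $\delta<1-\gamma$, where γ is the Chvátal–Sankoff constant, and Lueker [4] proved $\gamma\le0.826280$. Bukh, Guruswami and Håstad [5] proved $R(\delta)>0$ for $\delta<\sqrt2-1$. These works concern positivity and do not optimize the rate. The improvements in [6, 7] multiply the code size by at most a polynomial in $n$, so they do not affect $R(\delta)$.

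### New results

Define
$$\lambda_1=y^2+\frac{1+3G+\sqrt{(1+G)(1+9G)}}2 .$$
Also define a linear map $T=T(x,y)$ on vectors $V=(V_\varnothing,V_0,V_{00},V_1,V_{01},V_{10})$. With $W=xy^2V_0+xGV_{00}$, set
$$
\begin{aligned}
(TV)_\varnothing&=(1+y^2)V_\varnothing+4W,\\
(TV)_0&=V_\varnothing+y^2V_0+GV_{00}+2W,\\
(TV)_{00}&=V_\varnothing+(y^2+G)V_{10}+2W,\\
(TV)_1&=V_1+y^2V_\varnothing+GV_{10}+2W,\\
(TV)_{01}&=V_1+(y^2+G)V_{00}+GV_{10},\\
(TV)_{10}&=V_{01}+y^2V_0+GV_{00}+GV_{10}.
\end{aligned}\tag{1}
$$

**Theorem 1.**

**(a)** For every $(x,y)\in\mathcal D$, we have $R(\delta)\ge F_\delta(x,y,\lambda_1)$. We also have $R(\delta)\ge F_\delta(x,y,\lambda)$ whenever $TV\le\lambda V$ for some positive vector $V$.

**(b)** Let $R_1(\delta)=\sup_{\mathcal D}F_\delta(x,y,\lambda_1)$. Then $R_1(\delta)>R_{\rm KWZ}(\delta)$ whenever $R_{\rm KWZ}(\delta)>0$.

**(c)** As $\delta\to0$,
$$R_1(\delta)=R_{\rm Lev}(\delta)+\frac{4\delta^2}{\ln2}+O(\delta^3),\qquad R_{\rm KWZ}(\delta)=R_{\rm Lev}(\delta)+\frac{2\delta^2}{\ln2}+O(\delta^3).$$

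**(d)** $R(\delta)$ is at least the value in the last column below.

| δ | Levenshtein | Kiah–Wei–Zeng (their numerical values) | This paper |
|---|---|---|---|
| 0.05 | 0.4772 | 0.4848 | **0.4910** |
| 0.10 | 0.1620 | 0.1949 | **0.2150** |
| 0.15 | 0 | 0.0155 | **0.0435** |
| 0.169 | 0 | 0 | **0.0001** |

All three bounds come from the Gilbert–Varshamov argument. For a distribution $P$ on $\{0,1\}^n$, let $\pi(P)$ be the probability that two independent samples are confusable. Then there is a code of size about $1/\pi(P)$.

The estimate of $\pi(P)$ in [2] counts a confusable pair once for each of many common subsequences. Its authors ask whether a sharper treatment of this multiplicity improves the rate. Theorem 1 shows that it does. The next theorem shows that, to order δ², nothing more can be gained from sharper counting or from Markov sources of higher order.

Call $P$ *$r$-local* if the probability of a word depends only on its first $r-1$ letters and on the number of occurrences of each block of $r$ consecutive letters. Markov chains of order $r-1$ are $r$-local. The run-restricted distributions of [2] are 2-local.

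**Theorem 2.** For every fixed $r\ge2$, as $\delta\to0$,
$$\limsup_{n\to\infty}\ \sup_{P\ r\text{-local}}\frac1n\log\frac1{\pi(P)}=R_{\rm Lev}(\delta)+\frac{4\delta^2}{\ln2}+O_r\!\big(\delta^3\log^3(1/\delta)\big).$$
For the uniform distribution, the corresponding limit superior is at most $R_{\rm Lev}(\delta)+\frac{3.5\,\delta^2}{\ln2}+O(\delta^3\log^3(1/\delta))$.

Theorem 2 limits this method and is not an upper bound on $R(\delta)$. Theorem 1 is existential, as is the result of [2]. No improvement is claimed for $\delta>0.169$.

**Credit for ideas.** We use the weights $x,y$ of [2], and Lemma 3 is the restriction used there. Markov sources were proposed for this problem in [3]. Discarding dominated alignments with a finite automaton is the method that Dančík and Paterson [8] and Lueker [4] used to bound γ. The role of alternating segments for one deletion and one insertion appears in Sala and Dolecek [9]. The additional ingredients here are the exchange rule of Lemma 4, the automata derived from it, and the matching estimate in Section 5.

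## 2. Minimal alignments

Let $a,b$ be binary words that both start with 0. An *$m$-alignment* is a sequence of pairs $(i_k,j_k)$, $1\le k\le m$, strictly increasing in both coordinates, with $a_{i_k}=b_{j_k}=:w_k$. It is *minimal* if its cost $\sum_k(i_k+j_k)$ is least among all $m$-alignments of $a$ and $b$.

For $k\ge2$, *step $k$* goes from pair $k-1$ to pair $k$. The letters of $a$ strictly between positions $i_{k-1}$ and $i_k$, if there are any, form its *$a$-gap*. The *$b$-gap* is defined likewise. Write $\bar c=1-c$.

**Lemma 3.** In a minimal alignment, $(i_1,j_1)=(1,1)$, every letter in a gap of step $k$ equals $\bar w_k$, and no step has gaps in both words.

*Proof.* If the first pair is not $(1,1)$, replace it by $(1,1)$. If a gap of step $k$ contains $w_k$, move the $k$th match to that letter. If step $k$ has two gaps, both consisting of $\bar w_k$, replace pair $k$ by $(i_{k-1}+1,j_{k-1}+1)$. Each change lowers the cost. ∎

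The next lemma relates gaps that may be arbitrarily far apart.

**Lemma 4 (exchange).** Take a minimal alignment and $2\le s\le t<m$. Suppose step $s$ has an $a$-gap, steps $s,\dots,t$ have no $b$-gap, and step $t+1$ has a $b$-gap. Then there are no positions $i_{s-1}<p_s<\dots<p_t$ with
$$p_k<i_k\quad\text{and}\quad a_{p_k}=b_{j_k+1}\tag{2}$$
for all $s\le k\le t$.

*Proof.* Suppose there are. Replace $(i_k,j_k)$ by $(p_k,j_k+1)$ for $s\le k\le t$. Since $j_t+1<j_{t+1}$, the result is an $m$-alignment, and its cost is no larger. So it is also minimal, and $p_k=i_k-1$ for all $s\le k\le t$.

In the new alignment, position $i_t$ lies in the $a$-gap of step $t+1$. In the old one, position $j_t+1$ lies in the $b$-gap of that step. Applying Lemma 3 to both alignments gives
$$w_t=a_{i_t}=\bar w_{t+1}=b_{j_t+1}=a_{i_t-1},$$
where the letters $w_k$ are those of the old alignment.

Let $k\in[s,t]$ be least with $a_{i_k-1}=w_k$. By Lemma 3, step $k$ has no $a$-gap. Hence $k>s$ and $w_{k-1}=a_{i_k-1}=w_k$. Step $k$ has no $b$-gap either, so
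$$a_{i_{k-1}-1}=a_{p_{k-1}}=b_{j_{k-1}+1}=w_k=w_{k-1}.$$
This contradicts the choice of $k$. ∎

To use Lemma 4 while reading an alignment from left to right, we record letters that are available for the next position $p_t$.

Call a word $v$ an *$a$-reserve at time $t$* if it is empty, or if there are an index $2\le s\le t$ and positions $i_{s-1}=p_{s-1}<p_s<\dots<p_{t-1}$ such that:

- step $s$ has an $a$-gap, and steps $s,\dots,t$ have no $b$-gap;
- (2) holds for $s\le k<t$;
- $v$ is a subsequence of the part of $a$ strictly between positions $p_{t-1}$ and $i_t$.

Define $b$-reserves symmetrically. Every subsequence of a reserve is a reserve.

**Lemma 5.** A minimal alignment has the following properties, and also those obtained by exchanging $a$ and $b$.

1. The $a$-gap of step $t$ is an $a$-reserve at time $t$.
2. Suppose $v'w_{t+1}v''$ is an $a$-reserve at time $t$, and step $t+1$ has no $b$-gap. Let $g$ be the possibly empty $a$-gap of that step. Then $v''w_tg$ is an $a$-reserve at time $t+1$.
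3. If an $a$-reserve at time $t$ contains the letter $c$, then step $t+1$ does not have a $b$-gap made of the letter $c$.

*Proof.* For 1, take $s=t$.

For 2, note that $b_{j_t+1}=w_{t+1}$. Let $p_t$ be the position of the displayed letter $w_{t+1}$ of the reserve. Then (2) holds for $k=t$, and $v''w_tg$ is a subsequence of the part of $a$ strictly between $p_t$ and $i_{t+1}$.

For 3, such a gap would give $b_{j_t+1}=c$. Taking $p_t$ to be the position of $c$ in the reserve would contradict Lemma 4. ∎

## 3. Proof of Theorem 1(a)

### Steps and their weights

By Lemma 3, a step of a minimal alignment is described by two pieces of data. The first says whether it is a *repeat* ($w_k=w_{k-1}$) or a *change*. The second gives the side and length of its gap, if it has one. The sequence of steps determines the prefixes $a_1\cdots a_{i_m}$ and $b_1\cdots b_{j_m}$. We say that it *spells* them.

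Give a step the weight $x^\ell y^c$, where $\ell$ is its gap length and $c$ is the number of new runs it creates in the two words together.

- A repeat without a gap has weight 1.
- A change without a gap has weight $y^2$.
- Every step with a gap of length $\ell\ge1$ has weight $x^\ell y^2$. Indeed, a repeat creates two runs in the word with the gap, and a change creates one run in each word.

The sum of $x^\ell y^2$ over $\ell\ge1$ is $G$.

### The six-state automaton

A state is a reserve together with its side, $a$ or $b$. We write reserves relative to the last matched letter: **1 means equal to it, and 0 means different from it.** Thus, relative to the letter matched before a step, the gap of a repeat consists of 0s and the gap of a change consists of 1s.

In the table, "own" means a gap on the side of the reserve and "other" means a gap on the opposite side. For the empty reserve these just name the two sides. The entry "new" means state 0 if the gap has length one and state 00 otherwise, on the side of the gap. The entry × means rejection.

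| State | Repeat, no gap | Change, no gap | Repeat, own | Change, own | Repeat, other | Change, other |
|---|---|---|---|---|---|---|
| ∅ | ∅ | ∅ | new | new | new | new |
| 0 | ∅ | 0 | new | 00 | × | new |
| 00 | ∅ | 10 | new | 10 | × | new |
| 1 | 1 | ∅ | 10 | new | new | × |
| 01 | 1 | 00 | 10 | 00 | × | × |
| 10 | 01 | 0 | 10 | 00 | × | × |

Start in state ∅ and read the steps of a minimal alignment. We claim that the state is always a reserve and that no rejection occurs.

The entries ∅ are trivially reserves. The entries "new" follow from Lemma 5(1), and the entries × from Lemma 5(3). In relative notation, Lemma 5(2) gives the following rules for a step with no gap ($\ell=0$) or an own gap of length $\ell$:
$$\text{repeat:}\quad v'1v''\mapsto v''\,1\,0^\ell,\qquad\qquad \text{change:}\quad v'0v''\mapsto\overline{v''}\,0^{\ell+1}.$$
Every remaining entry is a subsequence of the word given by one of these rules. This proves the claim.

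Gaps of length one have weight $xy^2$, and longer gaps have total weight $xG$. So each entry "new" contributes $W$, and summing each row of the table gives exactly (1).

### The two-state automaton

We may instead keep only the reserves ∅ and 0. Use the first two rows of the table, replacing "new" and 00 by 0. This automaton also accepts every minimal alignment. Its matrix of weights is
$$\begin{pmatrix}1+y^2&4G\\1&y^2+3G\end{pmatrix}.$$
Its largest eigenvalue is $\lambda_1$, with a positive eigenvector.

For either automaton, suppose its matrix maps a positive vector $V$ to a vector at most $\lambda V$. Then the accepted sequences of $m-1$ steps have total weight at most $C\lambda^{m-1}$, where $C=V_\varnothing/\min_uV_u$.

### From weights to codes

Let $d=\lfloor\delta n\rfloor$ and $m=n-d$. Let $P$ be the Markov source that starts with 0 and changes letter with probability $y/(1+y)$ at each position.

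If two samples are confusable, they have a minimal $m$-alignment. So they begin with the words spelled by an accepted sequence of $m-1$ steps with total gap length $\ell\le2d$. For a fixed such sequence, of weight $\omega=x^\ell y^c$, this event has probability
$$\frac{y^c}{(1+y)^{2(m-1)+\ell}}=\frac{\omega}{(1+y)^{2(m-1)}\,(x(1+y))^{\ell}}\le\frac{\omega}{(1+y)^{2(n-1)}x^{2d}},$$
because $x(1+y)\le1$. Summing over accepted sequences gives
$$\pi(P)\le C\lambda^{m-1}(1+y)^{-2(n-1)}x^{-2d}=2^{-nF_\delta(x,y,\lambda)+O(1)}.\tag{3}$$

Draw $M=\lfloor1/\pi(P)\rfloor$ independent samples. The expected number of confusable pairs, including pairs of equal words, is at most $M/2$. Choose an outcome with at most this many, and remove one sample from each confusable pair. A code of size at least $M/2$ remains. Together with (3), this proves (a). ∎

## 4. Proof of Theorem 1(b)–(d)

### Part (b)

Since $(1+G)(1+9G)<(1+5G)^2$, we have $\lambda_1<\lambda_0$ throughout $\mathcal D$. It therefore suffices to show that a positive supremum $R_{\rm KWZ}(\delta)$ is attained. Write
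$$F_\delta(x,y,\lambda)=(1-\delta)\log\frac{(1+y)^2}{\lambda}+2\delta\log\big(x(1+y)\big).\tag{4}$$
Both $\lambda_0$ and $\lambda_1$ are at least $1+y^2+3G$. So the first term is at most $(1-\delta)\log\frac{(1+y)^2}{1+y^2}$, which is at most 1 and tends to 0 as $y\to0$ or $y\to\infty$. The second term is nonpositive and tends to $-\infty$ as $x(1+y)\to0$.

Hence $\{F_\delta\ge\varepsilon\}$ is a compact subset of $\mathcal D$ for every $\varepsilon>0$, and a positive supremum is attained. ∎

### Part (c)

We isolate a calculation that is used again in Section 5. Let $h_e=h\ln2$.

**Lemma 6.** Let $\delta>0$ and $u\ge0$ be small, and let $c$ be a constant. Suppose $\kappa=1+O(u)$, $x=(\delta/\kappa)(1+O(\delta))$, and
$$\ln\lambda=A+2\kappa x-cx^2+O(x^3+x^2u).$$
Then
$$-(1-\delta)\ln\lambda+2\delta\ln x=-(1-\delta)A-2h_e(\delta)-2\delta\ln\kappa+(1+c)\delta^2+O(\delta^3+u^3).$$

*Proof.* Put $x_0=\delta/((1-\delta)\kappa)$, so that $x/x_0=1+O(\delta)$. Then
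$$-2(1-\delta)\kappa x+2\delta\ln x=2\delta\Big(\ln x_0+\ln\frac x{x_0}-\frac x{x_0}\Big)=2\delta\ln\delta-2\delta+2\delta^2-2\delta\ln\kappa+O(\delta^3).$$
Also $(1-\delta)cx^2=c\delta^2+O(\delta^3+\delta^2u)$, and $-2h_e(\delta)=2\delta\ln\delta-2\delta+\delta^2+O(\delta^3)$. Combine these, using $\delta^2u\le\delta^3+u^3$. ∎

Put $y=e^\eta$ and $\kappa=2y^2/(1+y^2)$. Since $\lambda_1=\lambda_0-4G^2+O(G^3)$, near $(x,\eta)=(0,0)$ we have
$$\ln\lambda_i=\ln(1+y^2)+2\kappa x-c_ix^2+O(x^3+x^2|\eta|),\qquad c_0=0,\quad c_1=2.\tag{5}$$
Moreover,
$$\ln\frac{(1+y)^2}{1+y^2}=\ln2-\frac{\eta^2}4+O(\eta^4),\qquad \ln(1+y^2)-2\ln\kappa=\ln2-\eta+O(\eta^2).$$
So, whenever $x=(\delta/\kappa)(1+O(\delta))$, Lemma 6 gives
$$\big(F_\delta(x,y,\lambda_i)-R_{\rm Lev}(\delta)\big)\ln2=(2+c_i)\delta^2-\tfrac14(\eta+2\delta)^2+O(\delta^3+|\eta|^3).\tag{6}$$
Taking $\eta=-2\delta$ and $x=\delta/\kappa$ proves both lower estimates in (c).

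In particular, both suprema tend to 1 as $\delta\to0$, so they are attained for small δ. By (4) and $\lambda_i\ge1+y^2+3G$, the maximizers tend to $(x,y)=(0,1)$. They are therefore interior points of $\mathcal D$. Stationarity in $x$ gives $2\kappa x(1+O(x))=2\delta/(1-\delta)$, so (6) applies to them. For small η its right side is at most $(2+c_i)\delta^2+O(\delta^3)$. ∎

### Part (d)

In each row below, $(x,y)\in\mathcal D$, and substitution in (1) with $V_\varnothing=1$ shows that $TV\le\lambda V$. The entries for λ and $V$ are exact decimals.

| δ | $x$ | $y$ | λ | $V_0$ | $V_{00}$ | $V_1$ | $V_{01}$ | $V_{10}$ | $F_\delta$ exceeds |
|---|---|---|---|---|---|---|---|---|---|
| 0.05 | 1/16 | 9/10 | 2.0161 | .9559 | .9208 | .9450 | .8867 | .8719 | 0.49100 |
| 0.10 | 4/25 | 3/4 | 1.9557 | .9260 | .8720 | .8795 | .7900 | .7597 | 0.21502 |
| 0.15 | 3/10 | 11/20 | 1.7696 | .9170 | .8620 | .8103 | .7179 | .6751 | 0.04353 |
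| 0.169 | 5/12 | 2/5 | 1.5740 | .9246 | .8785 | .7669 | .6869 | .6408 | 0.00011 |

For example, in the second row $G=3/28$ and $W=0.0982885\ldots$, and
$$
\begin{aligned}
TV&\le(1.95566,\ 1.81089,\ 1.70531,\ 1.71998,\ 1.54483,\ 1.48571),\\
\lambda V&\ge(1.95570,\ 1.81097,\ 1.70537,\ 1.72003,\ 1.54500,\ 1.48574).
\end{aligned}
$$
Now apply (a). ∎

## 5. Proof of Theorem 2

The source in Section 3 is $r$-local for every $r\ge2$. So (3) and Theorem 1(c) give the lower estimate.

For the upper estimate we must exhibit many distinct confusable pairs. We generate random step sequences with the two-state automaton, and show that the two spelled words almost determine the sequence. Constants may depend on $r$. The number δ is small and is fixed as $n\to\infty$.

### Step 1: reduction to one class

A *class* is the set of all words of length $n$ with given first $r-1$ letters and given counts of $r$-letter blocks. There are polynomially many classes. So an $r$-local $P$ gives mass at least $n^{-O(1)}$ to some class $U$, and it is uniform on $U$. If $N$ is the number of ordered confusable pairs in $U$, then
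$$\pi(P)\ge n^{-O(1)}N/|U|^2.\tag{7}$$

For each $S\subseteq\{0,\dots,r-1\}$ containing 0, define
$$\chi_S(a)=\sum_{i=r}^{|a|}(-1)^{\sum_{s\in S}a_{i-s}},$$
and let $\chi=(\chi_S)_S$. This vector is constant on $U$. Conversely, $|a|$ and $\chi(a)$ determine the block counts up to $O(1)$. This follows by Fourier inversion, since translating $S$ changes its sum by $O(1)$.

Passing to a subsequence of $n$, assume $\chi(U)/n\to\tau$. The value $\tau=0$ corresponds to all blocks having frequency $2^{-r}$.

Let $\Lambda(\theta)=\lim\frac1n\ln\sum_{a\in\{0,1\}^n}e^{\theta\cdot\chi(a)}$. This is the logarithm of the Perron eigenvalue of a primitive matrix, so it is analytic. Distinct parity functions are orthonormal, which gives
$$\Lambda(\theta)=\ln2+\tfrac12|\theta|^2+O(|\theta|^3).$$
For every θ,
$$\ln|U|\le n\big(\Lambda(\theta)-\theta\cdot\tau\big)+o(n).\tag{8}$$

Fix a small constant $\tau_0>0$. If $|\tau|\ge\tau_0$, take $\theta=\tau_0\tau/|\tau|$ to get $\ln|U|\le n(\ln2-\tau_0^2/4)+o(n)$. Since $N\ge|U|$ and $R_{\rm Lev}(\delta)\to1$, inequality (7) then gives the required estimate for small δ. From now on assume $|\tau|<\tau_0$.

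### Step 2: a weighted automaton

Start both words with the $r-1$ initial letters of $U$, matched to each other. Extend them by steps accepted by the two-state automaton, starting in ∅. Enlarge the state to record the side of the reserve and the last $r-1$ letters of each word, and keep only reachable states.

Give a step of gap length $\ell$ the weight $x^\ell e^{\theta\cdot\Delta}$, where Δ is the increase in $\chi(a)+\chi(b)$. The resulting finite matrix is analytic near $(x,\theta)=(0,0)$.

At the origin this matrix is twice a stochastic matrix. From every state, exactly $r$ steps without gaps lead to the initial state: one repeat, followed by the $r-1$ initial letters. Hence the eigenvalue 2 is simple and strictly dominant. Near the origin, the dominant eigenvalue $\lambda(x,\theta)$ and a right eigenvector $V$ are therefore analytic, with $V=(1,\dots,1)$ at the origin.

Let $e_*$ be the unit vector for $S=\{0,1\}$, and let $\theta_*=\theta\cdot e_*$. We claim that
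$$\ln\lambda(x,\theta)=\Lambda(2\theta)+2\kappa x-2x^2+O(x^3+x^2|\theta|),\qquad\kappa=\kappa(\theta)=1-\theta_*+O(|\theta|^2).\tag{9}$$
At $x=0$ the two words are equal, so $\ln\lambda=\Lambda(2\theta)$. At $\theta=0$ we have $\lambda=\lambda_1(x,1)$, whose expansion is (5). It remains to show that $\partial_x\nabla_\theta\ln\lambda=-2e_*$ at the origin.

Let $Z_m$ be the total weight of accepted sequences of $m$ steps. Since λ is simple and strictly dominant, the derivatives of $\frac1m\ln Z_m$ at the origin converge to those of $\ln\lambda$.

Over the $2^m$ sequences without gaps, χ has mean zero. Now fix one of the $2m$ choices of step and side for a single gap of length one. All $2^m$ such sequences are accepted. After the initial letters, one word is uniform, and the other is uniform subject to two specified adjacent letters being different. So $\chi(a)+\chi(b)$ has mean $-e_*$, except for $O(1)$ choices near the start, where its mean is $O(1)$. Thus $\partial_x\nabla_\theta\ln Z_m=-2me_*+O(1)$ at the origin, which proves (9).

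### Step 3: a random step sequence

Fix $\delta'\in(\delta/2,\delta)$. By (9), the map $(x,\theta)\mapsto(x\partial_x\ln\lambda,\nabla_\theta\ln\lambda)$ fixes the origin, and its Jacobian there is block triangular with diagonal blocks $2$ and $4I$. As δ and $\tau_0$ are small, the inverse function theorem gives a small solution of
$$x\partial_x\ln\lambda=\frac{2\delta'}{1-\delta'},\qquad\nabla_\theta\ln\lambda=\frac{2\tau}{1-\delta'},\tag{10}$$
depending continuously on $\delta'$. It satisfies $x=(\delta'/\kappa)(1+O(\delta))>0$.

Form a Markov chain in which a step of weight ω from state $u$ to state $u'$ has probability $\omega V_{u'}/(\lambda V_u)$. Because $(x,\theta)$ is near the origin and $x=O(\delta)$, the following hold conditionally on any history.

- **(i)** The next gap has length at least $j$ with probability at most $(C\delta)^j$.
- **(ii)** Each value of the next matched letter has probability at most $2/3$.

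Run the chain for $m=n-\lfloor\delta n\rfloor$ steps, and put $n'=m/(1-\delta')$. The chain is irreducible and symmetric in the two words. By the derivative formula for a simple eigenvalue, the left sides of (10) are the stationary means of $\ell$ and Δ.

By the law of large numbers, with probability $1-o(1)$ each spelled word has length $n'+o(n)$ and has $\chi=\tau n'+o(n)$. Call such step sequences *typical*. The factors $V_{u'}/V_u$ telescope, so each typical sequence has probability $e^{-n'K+o(n)}$, where
$$K=(1-\delta')\ln\lambda-2\delta'\ln x-2\theta\cdot\tau.\tag{11}$$

### Step 4: the words almost determine the sequence

Let $L=\lceil8\ln(1/\delta)\rceil$. Given the two spelled words and the steps so far, we guess the next matched letter. That letter determines the next step, since it is matched at its first available occurrence in each word.

Write $a_1a_2\cdots$ and $b_1b_2\cdots$ for the letters after the current matched pair. If $a_1=b_1$, the next step has no gap, and we guess correctly. Otherwise it has a gap, and we need only guess its side.

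Call a continuation a *candidate* if it has $4L$ steps, is accepted from the current state, is consistent with the words, and has total gap length at most two. Choose a candidate by a fixed rule and guess according to it. If there is none, guess 0.

Except during the last $4L$ steps, an error requires one of two events.

- **(A)** The true next step has a gap, and the next $4L$ true steps have total gap length at least three.
- **(B)** The true continuation is a candidate, and another candidate has its first gap on the opposite side.

By (i), event (A) has probability $O(L^2\delta^3)$.

Suppose (B) holds. Let the first candidate be the one that starts with an $a$-gap, and the second the one that starts with a $b$-gap.

*They cannot both have gaps on both sides.* Otherwise each has exactly two gaps, both of length one. Let $p,q\ge1$ be the numbers of matches between the gaps in the first and second candidates, and assume by symmetry that $p\le q$. Then
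$$a_{k+1}=b_k,\qquad b_{k+1}=a_k\qquad(1\le k\le p).$$
Since $a_1\ne b_1$, the word $b_1\cdots b_{p+1}$ alternates. After its first step, the first candidate therefore makes $p-1$ changes without gaps and stays in state 0. It then skips $b_{p+1}\ne b_p$. This is the entry "repeat, other" in state 0, which is rejected, a contradiction.

The first candidate matches letters $a_k$ with $b_{k-f}$, and the second matches $a_k$ with $b_{k+f'}$, where the offsets $f,f'$ lie in $\{0,1,2\}$. By the previous paragraph, one of the two offsets is never zero. So $1\le f+f'\le4$ throughout.

Each candidate has at most one gap after its first step. Hence among $a_3,\dots,a_{4L}$ there are $L$ consecutive letters that both candidates match with constant offsets. These letters have period $f+f'$, because $a_k=b_{k+f'}=a_{k+f+f'}$. They are also consecutive matched letters of the true continuation. By (ii), event (B) has probability at most $16L(2/3)^{L-4}=O(L\delta^3)$.

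So each guess, apart from the last $4L$, is wrong with probability at most $\varepsilon:=C'L^2\delta^3$. By Markov's inequality, for large $n$ there is probability at least $1/2$ that the sequence is typical and at most $3\varepsilon m$ guesses are wrong. By (11), there are at least $e^{n'K-o(n)}$ such sequences.

The two words and the set of wrong guesses determine the sequence. There are at most $e^{m h_e(3\varepsilon)}$ possible sets. Therefore typical sequences spell at least
$$\exp\!\big(n'K-O(\delta^3\log^3(1/\delta))\,n-o(n)\big)\tag{12}$$
distinct pairs of words.

### Step 5: conclusion

Each word spelled by a typical sequence extends to a word of $U$. To see this, view words as walks in the de Bruijn graph whose edges are the $r$-letter blocks. Subtract the block counts of the spelled word from those of $U$. Every remaining count is positive, because $n-n'=\Theta(n)$ and all limiting block frequencies are close to $2^{-r}$. The remaining multigraph is thus connected. Its degrees are those of a walk from the end of the spelled word to the common final vertex of the words of $U$. An Euler trail gives the extension.

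The extended pairs have a common subsequence of length $m$, so they are confusable. At most $n^2$ spelled pairs give the same extended pair. Hence (12) is also a lower bound on $N$.

Insert (8) and (12) into (7), and then let $\delta'\uparrow\delta$. The terms $\theta\cdot\tau$ cancel, and we obtain
$$\limsup\frac1n\ln\frac1{\pi(P)}\le2\Lambda(\theta)-(1-\delta)\ln\lambda+2\delta\ln x+O(\delta^3\log^3(1/\delta)),\tag{13}$$
where $(x,\theta)$ solves (10) with $\delta'=\delta$. By (9) and Lemma 6, the first three terms on the right sum to
$$R_{\rm Lev}(\delta)\ln2+3\delta^2+2\delta\theta_*-|\theta|^2+O(\delta^3+|\theta|^3).$$
Here $3\delta^2+2\delta\theta_*-|\theta|^2=4\delta^2-|\theta-\delta e_*|^2$. Since θ is small, the negative square absorbs the term $O(|\theta|^3)$ up to $O(\delta^3)$. This proves the first assertion.

For the uniform distribution, take $r=2$. The class $U$ has size $2^{n-o(n)}$, so (8) forces $\tau=0$. Using $|U|\le2^n$ in place of (8) replaces $2\Lambda(\theta)$ by $2\ln2$ in (13). The quadratic part becomes
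$$3\delta^2+2\delta\theta_*-2|\theta|^2=\tfrac72\delta^2-2\,|\theta-\tfrac12\delta e_*|^2,$$
which proves the second assertion. ∎
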